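\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Products of quasi-coherent sheaves and left adjoints]
{On products of quasi-coherent sheaves and applications to flat preenvelopes and left adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{setup}[theor]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\newtheorem{warn}[theor]{Warning}
\newtheorem{exems}[theor]{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Qco}[1]{\mathfrak{Qco}(#1)}
\newcommand{\Flat}[1]{\hbox{\rm Flat-}{#1}}
\newcommand{\Htp}[1]{\mathbf{K}(#1)}
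\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\begin{abstract}
We determine the quasi-compact semi-separated schemes on which products of flat quasi-coherent sheaves are flat. This answers a question of Murfet and extends Chase's theorem to schemes. A proper variety has the property exactly when it is regular of dimension at most two. The bound is not special to flatness: on a proper variety of positive dimension, every preenveloping deconstructible resolving class is reflective, and we classify the local ones. We also show that the mock homotopy category of projectives fits into Neeman's recollement only for affine schemes.
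\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Saor\'\i n and \v{S}\v{t}ov\'\i\v{c}ek~\cite{SS} proved that a deconstructible class $\F$ in a Grothendieck category $\G$ is always precovering, and that $\Htp\F\to\Htp\G$ always has a right adjoint. They also showed that preenvelopes and a left adjoint exist exactly when $\F$ is closed under products, up to summands. For modules this condition is well understood, the model result being Chase's theorem~\cite{Ch}: products of flat modules over a commutative ring are flat if and only if the ring is coherent. For quasi-coherent sheaves on a scheme $X$ it is much harder to test, since products are not exact and do not commute with restriction to open subsets. Two problems show the difficulty.
\begin{enumerate}
\item Murfet asked in~\cite[Remark B.7]{Mur} whether flat quasi-coherent sheaves on a noetherian scheme are closed under products. The answer is positive for Dedekind schemes by~\cite[Proposition 4.16]{SS}. Odaba\c{s}\i~\cite{Od} reproved this by treating torsion-free sheaves on integral schemes. We know of no further results on the question.

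\item Over a ring, Neeman~\cite{Nee1,Nee2} constructed both adjoints to the quotient functor from the homotopy category of flat modules to its localization at the pure acyclic complexes. The right adjoint survives on schemes. The left one does not exist on the projective line; see~\cite[Corollary A.14]{Mur} and~\cite[Example 4.17]{SS}. One would like to know when it does exist.
\end{enumerate}

We solve both problems for all quasi-compact semi-separated schemes. The answers are expressed through a scheme $X_\infty$, which we call the non-affine part of $X$. It is obtained by discarding each point $x$ for which some global function $f$ has $f(x)=1$ and an affine non-vanishing locus $X_f$. It is empty exactly when $X$ is affine, and it is all of $X$ for a proper variety of positive dimension. Our main result, Theorem~\ref{thm:chase}, reads as follows.

\medskip
\noindent\emph{Flat sheaves on $X$ are closed under products if and only if $X$ is coherent and all local rings of $X_\infty$ have weak global dimension at most two.}
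\medskip

Thus flat preenvelopes exist on $\mathbb{P}^2$ and on $\mathbb{A}^3\setminus\{0\}$. They fail to exist in general on $\mathbb{P}^3$, on $\mathbb{A}^4\setminus\{0\}$, and on a nodal projective curve. No noetherian hypothesis, ample line bundle or resolution property is needed for the theorem.

The paper is organized as follows. The geometric work is done in Section~\ref{sec:locating}. There we prove that higher derived products live on $X_\infty$, and that products fail to be exact at each closed point of $X_\infty$. In Section~\ref{sec:resolving} we derive a local-to-global criterion for a resolving class on a noetherian scheme to be closed under products (Theorem~\ref{thm:local-global}). When $X=X_\infty$, closure under products turns out to force closure under kernels. Section~\ref{sec:appl} contains the applications:
\begin{itemize}
\item in \S\ref{subsec:chase}, the theorem above, together with the optimal bound on the flat dimension of products of flat sheaves;
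\item in \S\ref{subsec:class}, a classification by depth functions of the local deconstructible resolving classes which admit a left adjoint; it is complete for all proper varieties and all regular varieties;
\item in \S\ref{subsec:recoll}, the solution of problem (2): the left adjoint exists only if $X$ is affine.
\end{itemize}

The results have two limits. They concern sheaves, and do not extend the theory of~\cite{SS} for general exact categories. Moreover, the criterion for flat sheaves is false without semi-separatedness (Warning~\ref{warn:doubled}), and we have no replacement for it in that case.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Preenvelopes and left adjoints}

Let $\G$ be a Grothendieck category and $\Htp\G$ its homotopy category of complexes. A {\bf transfinite extension} of objects of a class $\mathcal S$ is the union of a continuous well-ordered chain of subobjects which starts with $0$ and has consecutive factors in $\mathcal S$. A class is {\bf deconstructible} if it consists of the transfinite extensions of objects of some set. It is then closed under transfinite extensions, and so under coproducts~\cite[Corollary 2.11]{SS}.

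A class $\F$ is {\bf preenveloping} if each object $M$ has a morphism to an object of $\F$ through which all morphisms from $M$ to objects of $\F$ factor. It is {\bf reflective} if the inclusion $\F\to\G$ has a left adjoint. We use the following result, which is~\cite[Corollary 4.21]{SS} together with its proof.

\begin{prop}[Saor\'\i n--\v{S}\v{t}ov\'\i\v{c}ek] \label{prop:SS}
For a deconstructible class $\F\subseteq\G$ closed under summands, the following are equivalent:
\begin{enumerate}
\item $\F$ is closed under products.
\item $\F$ is preenveloping.
\item The inclusion $\Htp\F\to\Htp\G$ has a left adjoint.
\end{enumerate}
\end{prop}

\subsection{Resolving classes}

We call $\F\subseteq\G$ {\bf resolving} if it contains a generator and is closed under coproducts, summands, extensions and kernels of epimorphisms. Deconstructible resolving classes are exactly the ones from which model structures for the derived category are built in~\cite[Theorem 4.22]{SS}.

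Put $\F_0=\F$. Let $\F_{n+1}$ consist of the objects $M$ having an exact sequence $0\to K\to F\to M\to 0$ with $F\in\F$ and $K\in\F_n$. The least $n$ with $M\in\F_n$ is the {\bf $\F$-dimension} of $M$. The following rules are standard in nature (cf.~\cite{AB} and~\cite[Proposition 2.3]{St}). We prove them in Appendix~\ref{sec:app}.

\begin{lemma} \label{lem:dim}
Let $\F$ be resolving and $n\ge0$.
\begin{enumerate}
\item $\F_n$ is resolving and $\F_n\subseteq\F_{n+1}$.
\item Let $0\to K\to L\to M\to 0$ be exact. If $L\in\F_n$ and $M\in\F_{n+1}$, then $K\in\F_n$. If $K\in\F_n$ and $L\in\F_{n+1}$, then $M\in\F_{n+1}$.
\item If $\F$ is closed under products, or under transfinite extensions, so is $\F_n$.
\item Let $C$ be a bounded complex with terms in $\F$ such that $H^p(C)\in\F_{n+2}$ for all $p>t$. Then the cocycle object $Z^t(C)$ belongs to $\F_n$.
\end{enumerate}
\end{lemma}

\subsection{Basics on quasi-coherent sheaves}

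\begin{setup}
All schemes are quasi-compact and quasi-separated. A {\bf sheaf} on $X$ is a quasi-coherent sheaf, and products are taken in the Grothendieck category $\Qco X$ of such sheaves.
\end{setup}

Each sheaf $M$ is the directed union of its subsheaves of finite type. If $V\subseteq X$ is quasi-compact and open, then each finite type subsheaf of $M|_V$ extends to one of $M$. In particular, $X\setminus V$ is the zero set of an ideal sheaf of finite type. For these facts see~\cite[Tags 01PF, 01PG]{Stacks}. For a global function $f$ we have $\Gamma(X_f,M)=\Gamma(X,M)_f$. Direct image functors preserve products and direct limits, and they are exact for affine morphisms.

For $x\in X$, let $\OO_x$ be the local ring, with maximal ideal $\fm_x$ and residue field $k(x)$. Let $a_x\colon\Spec\OO_x\to X$ be the canonical map, and put $\kappa(x)=a_{x*}k(x)$. The inclusion of an open subscheme $V$ is denoted by $j_V$.

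The scheme $X$ is {\bf semi-separated} if the intersection of any two affine open subschemes is affine. Every morphism from an affine scheme to $X$ is then affine, and $\Qco X$ has a flat generator~\cite[Lemma A.1]{EP}. Hence the class $\Flat X$ of flat sheaves is resolving. Conversely, a flat generator exists only on semi-separated schemes~\cite{SlS}. The class $\Flat X$ is also deconstructible~\cite[Example 4.17]{SS}. Finally, we call $X$ {\bf coherent} if $\OO_X(V)$ is a coherent ring for each affine open $V$.

\section{Locating the non-exactness of products}
\label{sec:locating}

Put $A=\Gamma(X,\OO_X)$ and
$$ \fa=\{f\in A\mid X_f \text{ is affine}\}. $$
It is well known that $\fa$ is an ideal. Indeed, it is clearly closed under multiplication by $A$. If $f,g\in\fa$, then $f$ and $g$ generate the unit ideal of the ring of functions on $Y=X_{f+g}$, and $Y_f$ and $Y_g$ are affine. So $Y$ is affine by~\cite[Exercise II.2.17]{Har}.

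\begin{defi} \label{def:infty}
Let $\Sigma=1+\fa$. The {\bf non-affine part} of $X$ is the scheme
$$ X_\infty=X\times_{\Spec A}\Spec\Sigma^{-1}A. $$
A sheaf on $X$ is {\bf $\Sigma$-local} if all elements of $\Sigma$ act invertibly on it.
\end{defi}

The projection $\iota\colon X_\infty\to X$ is affine and induces isomorphisms on local rings. It identifies $X_\infty$ with the subspace
$$ \{x\in X\mid f(x)\ne1 \text{ in } k(x) \text{ for all } f\in\fa\}. $$
The functor $\iota_*$ identifies $\Qco{X_\infty}$ with the category of $\Sigma$-local sheaves. We have $\Gamma(X_\infty,\OO)=\Sigma^{-1}A$, and $X_\infty$ is noetherian if $X$ is.

\begin{lemma} \label{lem:infty}
$X_\infty$ is empty if and only if $X$ is affine. Moreover, $(X_\infty)_\infty=X_\infty$.
\end{lemma}

\begin{proof}
$X_\infty$ is empty if and only if $\Sigma^{-1}A=0$, which means that $1\in\fa$.

Suppose that $h=f/g\in\Sigma^{-1}A$ has an affine non-vanishing locus in $X_\infty$. This locus is the limit of the schemes $X_{fs}$ with $s\in\Sigma$, and the transition maps are affine. By~\cite[Proposition C.6]{TT}, some $X_{fs}$ is already affine. Then $gs-fs\in\Sigma$, so $1-h=(gs-fs)/gs$ is a unit. Hence $h$ takes the value $1$ at no point of $X_\infty$.
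\end{proof}

\begin{exems} \label{ex:infty}
(1) Let $X$ be proper over a noetherian ring, and suppose that no fibre has an isolated point. On each connected component of a fibre, a global function $f$ is invertible or nilpotent. If $X_f$ is affine, its intersection with a fibre is therefore a union of components which are both proper and affine, and so it is empty. Thus $X_f=\emptyset$ for all $f\in\fa$, and $X_\infty=X$. This covers all connected proper schemes of positive dimension over a field.

(2) Let $R$ be noetherian, let $J$ be an ideal of grade at least two, and put $X=\Spec R\setminus V(J)$. Then $A=R$, and $X_f$ is affine exactly when $X_f=\Spec R_f$. Hence $\fa=\sqrt J$, and $X_\infty$ consists of the points of $X$ whose closure in $\Spec R$ meets $V(J)$. For $X=\mathbb{A}^d_k\setminus\{0\}$ with $d\ge2$, we obtain the punctured spectrum of the local ring at the origin. It has dimension $d-1$ and contains no closed point of $X$.
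\end{exems}

The next proposition is the main step. It constructs a global function from the exactness of products at a single closed point.

\begin{prop} \label{prop:function}
Let $x$ be a closed point of a scheme $Y$. Suppose that the product of any family of epimorphisms $G_i\to\kappa(x)$ is an epimorphism. Then there is $f\in\Gamma(Y,\OO_Y)$ such that $Y_f$ is affine and $f(x)=1$.
\end{prop}

\begin{proof}
Let $(p_i\colon G_i\to\kappa(x))$ represent all epimorphisms from sheaves of finite type. Pulling back $\prod p_i$ along the diagonal $\kappa(x)\to\prod\kappa(x)$ gives an epimorphism onto $\kappa(x)$ which factors through each $p_i$. Since $\kappa(x)$ is simple, it restricts to an epimorphism
$$ u\colon G\la\kappa(x) $$
on some subsheaf $G$ of finite type. Thus $u$ factors through every epimorphism from a sheaf of finite type onto $\kappa(x)$.

Fix an affine open neighbourhood $V$ of $x$, an ideal sheaf $I$ of finite type with zero set $Y\setminus V$, and a section $e\in G(V)$ with $u(e)=1$. Extend the subsheaf of $(\OO_Y\oplus G)|_V$ generated by $(1,e)$ to a subsheaf $L\subseteq\OO_Y\oplus G$ of finite type. Let $\pi\colon L\to\OO_Y$ and $q\colon L\to G$ be the projections, and let $\varepsilon\colon\OO_Y\to\kappa(x)$ be the evaluation. Then $\pi$ is an isomorphism over $V$. We also have $uq=\varepsilon\pi$, as one checks on the stalk at $x$.

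The sheaf $IL$ is of finite type and agrees with $L$ over $V$, so $\varepsilon\pi$ restricts to an epimorphism $IL\to\kappa(x)$. Hence there is $s\colon G\to IL$ with $\varepsilon\pi s=u$. The endomorphism $t=sq$ of $L$ satisfies
$$ t(L)\subseteq IL \qquad\text{and}\qquad \varepsilon\pi t=\varepsilon\pi. $$
Over $V$, it is therefore multiplication by some $h\in\OO_Y(V)$ with $h(x)=1$. We will extend a power of $h$ to a global section of $I$.

We first do this locally. Let $V'=\Spec R$ be an affine open subscheme of $Y$, and put $J=I(V')$. By the Cayley--Hamilton theorem, $t|_{V'}$ satisfies a monic equation of some degree $r\ge1$ whose other coefficients lie in $J$. The same equation holds for $h$ in the ring $\Gamma=\Gamma(V\cap V',\OO_Y)$. Let $\bar R$ be the image of $R$ in $\Gamma$, and let $B=\bar R[h]$. Then $B$ is a finite $R$-module and $h^r\in JB$.

For $c\in J$ we have $\Gamma_c=R_c$, and so $(B/\bar R)_c=0$. Since $J$ and $B$ are finitely generated, $J^dB\subseteq\bar R$ for some $d$. It follows that
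$$ h^N\in J^{d+1}B\subseteq J\bar R\qquad\text{for all } N\ge r(d+1). $$

Now take a finite affine open cover $(V_\alpha)$ of $Y$. For a common exponent $N$, we obtain sections $f_\alpha\in I(V_\alpha)$ which agree with $h^N$ on $V\cap V_\alpha$. On the quasi-compact scheme $V_\alpha\cap V_\beta$, the difference $f_\alpha-f_\beta$ restricts to zero on the open set where $f_\alpha$ or $f_\beta$ is invertible, because that set lies in $V$. So the difference is annihilated by a power of $f_\alpha$ and by a power of $f_\beta$. For large $m$ this gives
$$ f_\alpha^m-f_\beta^m=(f_\alpha-f_\beta)\sum_{i=0}^{m-1}f_\alpha^if_\beta^{m-1-i}=0. $$
Thus the $f_\alpha^m$ glue to a section $f\in\Gamma(Y,I)$ with $f|_V=h^{Nm}$. Then $Y_f=V_h$ is affine and $f(x)=1$.
\end{proof}

Let $\prod^{(p)}$ denote the $p$-th right derived functor of the product. On a semi-separated scheme it can be computed as in~\cite[Remark 3.3]{HX} and~\cite[\S1]{Po}. Namely, for an affine open $V$, the functor $j_{V*}$ is exact and preserves products and injectives. So $\prod^{(p)}$ vanishes for $p\ge1$ on families of the form $(j_{V*}N_i)$. If $C(M)$ is the \v{C}ech resolution of $M$ for a fixed finite affine open cover, it follows that
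\begin{equation} \label{eq:cech}
\textstyle\prod^{(p)}M_i\cong H^p\big(\prod C(M_i)\big)\qquad(p\ge0).
\end{equation}

We can now say where products fail to be exact.

\begin{theor} \label{thm:locating}
Let $X$ be a scheme.
\begin{enumerate}
\item For each closed point $x$ of $X_\infty$, there is a family of epimorphisms in $\Qco X$ whose product has as its cokernel a non-zero coproduct of copies of $\kappa(x)$.
\item If $X$ is semi-separated, then $\prod^{(p)}M_i$ is $\Sigma$-local for every family $(M_i)$ of sheaves and every $p\ge1$.
\end{enumerate}
\end{theor}

\begin{proof}
(1) The functor $\iota_*$ is exact and preserves products and coproducts, so we may work on $Y=X_\infty$. By Lemma~\ref{lem:infty}, the conclusion of Proposition~\ref{prop:function} fails for $x\in Y$. Hence some product of epimorphisms $G_i\to\kappa(x)$ has a non-zero cokernel. The sheaf $\prod\kappa(x)$ is the direct image of a vector space on the closed point $x$. All its quotients are therefore coproducts of copies of $\kappa(x)$.

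(2) Let $f\in\fa$, and put $g=1-f$ and $V=X_f$. On a sheaf $N$ annihilated by $g$, the function $f$ acts as the identity. So $N\cong j_{V*}j_V^*N$, and the stalks of $N$ vanish outside $V$. In particular, $N$ is generated by global sections, and higher derived products vanish on families of such sheaves.

Multiplication by $g$ on $M_i$ is the composite of the middle maps in
$$ 0\to K_i\to M_i\to gM_i\to0\qquad\text{and}\qquad 0\to gM_i\to M_i\to M_i/gM_i\to0, $$
that is, of $M_i\to gM_i$ and $gM_i\to M_i$. Both $K_i$ and $M_i/gM_i$ are annihilated by $g$. By the long exact sequences, the two maps induce isomorphisms on $\prod^{(p)}$ for all $p\ge1$, provided that
$$ \textstyle\rho\colon\prod M_i\la\prod M_i/gM_i $$
is an epimorphism.

Take a global section $\bar m$ of $M_i/gM_i$ and lift it to a section $m$ of $M_i$ over the affine scheme $V$. Some $f^nm$ extends to a global section of $M_i$, and the image of this extension is $f^n\bar m=\bar m$. As $\Gamma(X,-)$ preserves products, $\rho$ is surjective on global sections. Its target is annihilated by $g$ and so is globally generated. Hence $\rho$ is an epimorphism.
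\end{proof}

Every non-empty quasi-compact scheme has a closed point. So part (1) and Lemma~\ref{lem:infty} give the following.

\begin{cor} \label{cor:AB4}
If products are exact in $\Qco X$, then $X$ is affine.
\end{cor}

\begin{rem}
Kanda~\cite{Ka} proved this corollary, by a different method, for noetherian schemes with an ample family of line bundles. The morphism $u$ in the proof of Proposition~\ref{prop:function} is a projective effacement. The connection between such morphisms and exact products goes back to Grothendieck; see~\cite[Corollary 1.4]{Ro}.
\end{rem}

\section{Resolving classes closed under products}
\label{sec:resolving}

The number two in our results comes from the following observation.

\begin{lemma} \label{lem:four}
Let $\G$ be a Grothendieck category with a generator $U$. Let $(G_i\to H_i)$ be a family of epimorphisms, and let $W$ be the cokernel of their product. Then there are exact sequences $0\to Z_i\to Q_i'\to Q_i\to0$, with $Q_i$ and $Q_i'$ coproducts of copies of $U$, which induce an exact sequence
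$$ \textstyle 0\la\prod Z_i\la\prod Q_i'\la\prod Q_i\la W\la0. $$
In particular, $W\in\F_2$ for every resolving class $\F$ closed under products.
\end{lemma}

\begin{proof}
For $M\in\G$, consider the canonical epimorphism $Q(M)=U^{(\Hom(U,M))}\to M$. Any product of such maps becomes surjective after applying $\Hom(U,-)$, and so is an epimorphism.

Put $Q_i=Q(H_i)$, $P_i=G_i\times_{H_i}Q_i$ and $Q_i'=Q(P_i)$. The composite $Q_i'\to P_i\to Q_i$ is an epimorphism; let $Z_i$ be its kernel. The object $\prod P_i$ is the pullback of $\prod G_i\to\prod H_i$ along the epimorphism $\prod Q_i\to\prod H_i$. Hence $\prod P_i\to\prod Q_i$ has cokernel $W$. Since $\prod Q_i'\to\prod P_i$ is an epimorphism and products are left exact, we obtain the stated sequence.

For the last assertion, choose $U\in\F$. Then $Z_i$, $Q_i'$ and $Q_i$ belong to $\F$.
\end{proof}

In the opposite direction, we have a sufficient condition for a product to lie in a given class.

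\begin{prop} \label{prop:suff}
Let $X$ be semi-separated, and let $\F\subseteq\Qco X$ be a resolving class such that $\F_2$ contains all $\Sigma$-local sheaves. Let $(M_i)$ be a family of sheaves with $j_{V*}\prod(M_i|_V)\in\F$ for each affine open $V$. Then $\prod M_i\in\F$.
\end{prop}

\begin{proof}
The terms of the bounded complex $\prod C(M_i)$ are finite sums of sheaves of the form $j_{V*}\prod(M_i|_V)$, so they belong to $\F$. Its cohomology in positive degrees lies in $\F_2$ by~\eqref{eq:cech} and Theorem~\ref{thm:locating}(2). Its sheaf of $0$-cocycles is $\prod M_i$, so Lemma~\ref{lem:dim}(4) applies.
\end{proof}

On a noetherian scheme we can pass from closed points to all sheaves. This takes two lemmas.

\begin{lemma} \label{lem:generize}
Let $X$ be noetherian, and let $\D\subseteq\Qco X$ be closed under transfinite extensions, products and summands. Suppose that $\kappa(x)\in\D$. Then $a_{x*}N\in\D$ for each $\fm_x$-power torsion $\OO_x$-module $N$. Moreover, $\kappa(y)\in\D$ whenever $x\in\overline{\{y\}}$.
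\end{lemma}

\begin{proof}
Each morphism $\Spec\OO_x/\fm_x^n\to X$ is affine, as its source has one point. So the filtration of $N$ by the annihilators of the powers of $\fm_x$ gives a filtration of $a_{x*}N$ whose factors are coproducts of copies of $\kappa(x)$. This proves the first claim.

Let $\fp\subseteq\OO_x$ correspond to $y$, and put $R=\OO_x/\fp$. The injective hull $E$ of $k(x)$ over $R$ is a cogenerator and is $\fm_x$-power torsion. The fraction field $k(y)$ of $R$ is injective over $R$, so it is a summand of a product of copies of $E$. Now apply $a_{x*}$.
\end{proof}

\begin{lemma} \label{lem:devissage}
Let $Y$ be noetherian, and let $\D\subseteq\Qco Y$ be closed under transfinite extensions and kernels of epimorphisms. If $\kappa(y)\in\D$ for all $y\in Y$, then $\D=\Qco Y$.
\end{lemma}

\begin{proof}
We show by noetherian induction on a closed subset $Z$ that $\D$ contains all sheaves supported in $Z$. Such a sheaf is a transfinite extension of coherent sheaves supported in $Z$. Each of these has a finite filtration whose factors are non-zero ideal sheaves on integral closed subschemes contained in $Z$; see~\cite[Tag 01YF]{Stacks}. So it suffices to treat a non-zero ideal $N\subseteq\OO_Z$, where $Z$ is integral with generic point $y$.

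We have $N\subseteq\kappa(y)$, and the quotient has zero stalk at $y$. Its coherent subquotients are supported in proper closed subsets of $Z$, so $\kappa(y)/N\in\D$. Thus $N$ is the kernel of an epimorphism between objects of $\D$.
\end{proof}

\begin{theor} \label{thm:local-global}
Let $X$ be noetherian, and let $\F\subseteq\Qco X$ be a resolving class closed under transfinite extensions. If $\F$ is closed under products, then:
\begin{enumerate}
\item for each affine open $V$, the class $\{N\in\Qco V\mid j_{V*}N\in\F\}$ is closed under products;
\item every $\Sigma$-local sheaf has $\F$-dimension at most two.
\end{enumerate}
Conversely, suppose that $X$ is semi-separated and that $j_{V*}j_V^*\F\subseteq\F$ for all affine open $V$. Then \emph{(1)} and \emph{(2)} imply that $\F$ is closed under products.
\end{theor}

\begin{proof}
Assertion (1) holds because $j_{V*}$ preserves products. By Theorem~\ref{thm:locating}(1) and Lemma~\ref{lem:four}, we have $\kappa(x)\in\F_2$ for every closed point $x$ of $X_\infty$. Lemmas~\ref{lem:dim} and~\ref{lem:generize} extend this to all points of $X_\infty$. Now (2) follows from Lemma~\ref{lem:devissage}, applied to $Y=X_\infty$ and $\D=\{N\mid\iota_*N\in\F_2\}$. The converse is a special case of Proposition~\ref{prop:suff}.
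\end{proof}

When $X=X_\infty$, the theorem takes a simpler form, which needs no locality assumption on the class.

\begin{cor} \label{cor:reflective}
Let $X$ be noetherian with $X=X_\infty$, for instance a proper variety of positive dimension. For a deconstructible resolving class $\F\subseteq\Qco X$, the following are equivalent:
\begin{enumerate}
\item $\Htp\F\to\Htp{\Qco X}$ has a left adjoint.
\item $\F$ is preenveloping.
\item $\F$ is reflective.
\end{enumerate}
In this case $\F$ is closed under all kernels, and the left adjoint is given by applying the reflection to each term of a complex.
\end{cor}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:SS}, and (3) clearly implies (2). If (2) holds, then $\F$ is closed under products, so $\F_2=\Qco X$ by Theorem~\ref{thm:local-global}. Lemma~\ref{lem:dim}(4), applied to complexes with two terms, shows that $\F$ is closed under kernels, and so under all limits. Preenvelopes provide solution sets, and the adjoint functor theorem gives (3). Finally, an additive adjunction extends termwise to homotopy categories.
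\end{proof}

\section{Applications}
\label{sec:appl}

Throughout this section, $X$ is a semi-separated scheme unless stated otherwise.

\subsection{Chase's theorem for schemes}
\label{subsec:chase}

The flat dimension of a sheaf is the supremum of the flat dimensions of its stalks. Let $w(X)$ be the supremum of the weak global dimensions of the rings $\OO_x$ for $x\in X_\infty$, with $w(X)=0$ if $X$ is affine. For noetherian $X$, the inequality $w(X)\le d$ says that $X_\infty$ is regular of dimension at most $d$.

\begin{theor} \label{thm:chase}
The following are equivalent for a quasi-compact semi-separated scheme $X$:
\begin{enumerate}
\item $\Flat X$ is closed under products in $\Qco X$.
\item Every sheaf has a flat preenvelope.
\item The inclusion $\Htp{\Flat X}\to\Htp{\Qco X}$ has a left adjoint.
\item $X$ is coherent and $w(X)\le2$.
\end{enumerate}
More generally, let $X$ be coherent and $n\ge0$. Then all products of flat sheaves have flat dimension at most $n$ if and only if $w(X)\le n+2$.
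\end{theor}

\begin{proof}
The first three conditions are equivalent by Proposition~\ref{prop:SS}.

Let $V=\Spec R$ be an affine open subscheme. Since $j_V$ is flat and affine and $j_V^*j_{V*}$ is the identity, an $R$-module $N$ is flat if and only if $j_{V*}N$ is flat. So (1) implies that products of flat $R$-modules are flat, and then $R$ is coherent by~\cite[Theorem 2.1]{Ch}. It remains to prove the last assertion, whose case $n=0$ then gives $(1)\Longleftrightarrow(4)$.

Suppose that $X$ is coherent and that products of flat sheaves have flat dimension at most $n$. Let $x$ be a closed point of $X_\infty$. Apply Lemma~\ref{lem:four}, with $U$ a flat generator, to the family from Theorem~\ref{thm:locating}(1). The sheaves $Z_i$, $Q_i'$ and $Q_i$ are flat, so $W$ has flat dimension at most $n+2$. Taking the stalk at $x$, we get the same bound for the $\OO_x$-module $k(x)$.

Over the coherent local ring $\OO_x$, each finitely presented module $N$ has a minimal resolution by finite free modules. The ranks of its terms are the dimensions of the spaces $\mathrm{Tor}_p(N,k(x))$, so it has length at most $n+2$. Hence $\OO_x$ has weak global dimension at most $n+2$. Every local ring of $X_\infty$ is a localization of one at a closed point, and so $w(X)\le n+2$.

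Conversely, let $X$ be coherent with $w(X)\le n+2$. Let $\F$ be the resolving class of sheaves of flat dimension at most $n$. The sections of a $\Sigma$-local sheaf over $V=\Spec R$ form a module over $\Sigma^{-1}R$. This ring has weak global dimension at most $n+2$, since its spectrum is $\iota^{-1}(V)$. Thus $\Sigma$-local sheaves have flat dimension at most $n+2$, and they belong to $\F_2$. If the sheaves $M_i$ are flat, then each $j_{V*}\prod(M_i|_V)$ is flat by Chase's theorem. Proposition~\ref{prop:suff} now gives $\prod M_i\in\F$.
\end{proof}

Combining the theorem with Examples~\ref{ex:infty}, we obtain the following.

\begin{cor} \label{cor:examples}
Let $k$ be a field.
\begin{enumerate}
\item On a connected proper $k$-scheme $X$ of positive dimension, flat sheaves are closed under products if and only if $X$ is a regular curve or a regular surface. If $X$ is not regular, there is no finite bound on the flat dimension of products of flat sheaves.
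\item On $\mathbb{A}^d_k\setminus\{0\}$, flat sheaves are closed under products if and only if $d\le3$.
\end{enumerate}
\end{cor}

On a projective variety the failure can be seen directly, using only countably many vector bundles of finite rank. The use of the sheaves $\OO(-n)$ below is borrowed from Keller's example of a non-exact product~\cite[Example 4.9]{Kr}.

\begin{prop} \label{prop:reflexive}
Let $X$ be an integral projective scheme of positive dimension over a field $k$. Then every reflexive coherent sheaf $K$ is a summand of a countable product of vector bundles of finite rank.
\end{prop}

\begin{proof}
Dualizing a presentation of the dual of $K$, we write $K$ as the kernel of a map $E\to E'$ of vector bundles. Choose epimorphisms $B_n=\OO(-n)^{r_n}\to E'$ for all $n$ in a set $\Lambda=\{n\mid n\ge n_0\}$. The pullback $F_n=E\times_{E'}B_n$ is the kernel of an epimorphism $E\oplus B_n\to E'$, so it is a vector bundle. It contains $K$, and $F_n/K$ embeds in $B_n$.

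For each coherent $G$ we have $\Hom(G,B_n)=0$ for large $n$. Testing against coherent sheaves, we see that $\coprod F_n/K\to\prod F_n/K$ is an isomorphism. Similarly $K^\Lambda\cong K\otimes_kk^\Lambda$, because each $\Hom(G,K)$ is finite dimensional. Therefore
$$ \textstyle\prod F_n\big/\coprod F_n\;\cong\;K^\Lambda/K^{(\Lambda)}\;\cong\;K\otimes_k\big(k^\Lambda/k^{(\Lambda)}\big). $$
The diagonal map from $K$ to the last sheaf is a split monomorphism, and it factors through $\prod F_n$.
\end{proof}

\begin{warn} \label{warn:doubled}
Theorem~\ref{thm:chase} fails without semi-separatedness. Let $X$ be $\mathbb{A}^3_k=\Spec R$ with a doubled origin, and let $V$ be the complement of the two origins. For a flat $R$-module $M$ we have $\Gamma(V,\tilde M)=M$. So the flat sheaves on $X$ are exactly the sheaves $j_{V*}(\tilde M|_V)$ with $M$ flat; compare~\cite{SlS}. Since $V$ is quasi-affine, the product of the sheaves given by modules $M_i$ is the one given by $\prod M_i$, and it is flat. On the other hand, $X_f$ is not separated if $f(0)\ne0$. Hence both origins lie in $X_\infty$, and their local rings have dimension three.
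\end{warn}

\subsection{Classifying the classes with a left adjoint}
\label{subsec:class}

Let $X$ be noetherian. We call a class $\F\subseteq\Qco X$ {\bf local} if $a_{x*}a_x^*\F\subseteq\F$ for all $x\in X$. This holds, for instance, if $\F$ is stable under tensoring with flat sheaves. A resolving class is {\bf of finite dimension} if $\F_n=\Qco X$ for some $n$.

For an arbitrary $\OO_x$-module $N$, put $\depth N=\inf\{p\mid\Ext^p_{\OO_x}(k(x),N)\ne0\}$, which may be infinite. A function $\varphi\colon X\to\N=\{0,1,2,\dots\}$ defines the class
$$ \F^\varphi=\{M\in\Qco X\mid\depth M_x\ge\varphi(x)\text{ for all }x\in X\}. $$

\begin{theor} \label{thm:class}
Let $X$ be noetherian and semi-separated. The assignment $\varphi\mapsto\F^\varphi$ is a bijection between
\begin{enumerate}
\item bounded functions $\varphi\colon X\to\N$ such that
\begin{enumerate}
\item $\varphi(y)\le\varphi(x)$ whenever $x\in\overline{\{y\}}$,
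\item $\varphi(x)\le\depth\OO_x$ for all $x\in X$,
\item $\varphi(x)\le2$ for all $x\in X_\infty$;
\end{enumerate}
\item local deconstructible resolving classes $\F$ of finite dimension for which the inclusion $\Htp\F\to\Htp{\Qco X}$ has a left adjoint.
\end{enumerate}
The inverse sends $\F$ to the function whose value at $x$ is the $\F$-dimension of $\kappa(x)$.

The condition of finite dimension in \emph{(2)} is automatic if the local rings at the points outside $X_\infty$ are regular of bounded dimension. In particular, it is automatic for proper varieties and for regular varieties.
\end{theor}

We first collect the properties of the classes $\F^\varphi$.

\begin{lemma} \label{lem:infinite-depth}
Let $h\colon Y\to X$ be an affine morphism and $x\notin h(Y)$. Then we have $\depth(h_*N)_x=\infty$ for every $N\in\Qco Y$.
\end{lemma}

\begin{proof}
Put $B=(h_*\OO_Y)_x$. The fibre over $x$ is empty, so $\fm_xB=B$. Each group $\Ext^p(k(x),(h_*N)_x)$ is a $B$-module annihilated by $\fm_x$, and so it is zero.
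\end{proof}

\begin{lemma} \label{lem:Fphi}
If $\varphi$ satisfies condition \emph{(b)}, then $\F^\varphi$ is local, deconstructible and resolving, and it is stable under $j_{V*}j_V^*$ for each affine open $V$. Moreover,
\begin{equation} \label{eq:Fphi}
(\F^\varphi)_n=\{M\mid\depth M_x\ge\varphi(x)-n\text{ for all }x\in X\},
\end{equation}
and $\kappa(x)$ has $\F^\varphi$-dimension $\varphi(x)$.
\end{lemma}

\begin{proof}
The functors $\Ext^p(k(x),-)$ commute with direct limits. Together with the long exact sequences, this shows that $\F^\varphi$ is closed under direct limits, summands, extensions and kernels of epimorphisms. For a flat $\OO_x$-module $F$ we have $\Ext^p(k(x),F)\cong\Ext^p(k(x),\OO_x)\otimes F$. So $\F^\varphi$ contains all flat sheaves by (b), and it is resolving.

The functors $a_{x*}a_x^*$ and $j_{V*}j_V^*$ do not change stalks at points in the image of $a_x$ and $j_V$, respectively. By Lemma~\ref{lem:infinite-depth}, they preserve $\F^\varphi$. Formula~\eqref{eq:Fphi} follows by dimension shifting along epimorphisms from flat sheaves. It gives the dimension of $\kappa(x)$, since this sheaf has depth zero at $x$ and, by Lemma~\ref{lem:infinite-depth}, infinite depth elsewhere.

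For deconstructibility, call a subsheaf pure if it is pure on all stalks. Pure exact sequences of modules are direct limits of split ones. Hence $\F^\varphi$ is closed under pure subsheaves and under quotients by them. By~\cite[Proposition 3.3]{EE}, there is a set of sheaves such that each non-zero sheaf has a non-zero pure subsheaf isomorphic to one from this set. Unions of chains of pure subsheaves are pure. So transfinite induction expresses each object of $\F^\varphi$ as a transfinite extension of members of this set which lie in $\F^\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\varphi$ be as in (1). By Lemma~\ref{lem:Fphi}, the class $\F^\varphi$ is local, deconstructible, resolving and of finite dimension, and it determines $\varphi$. To obtain the left adjoint, it suffices to verify the two conditions of Theorem~\ref{thm:local-global}.

A $\Sigma$-local sheaf has infinite depth outside $X_\infty$, so it lies in $(\F^\varphi)_2$ by (c) and~\eqref{eq:Fphi}. Next let $V=\Spec R$ be an affine open subscheme and $N$ an $R$-module. By Lemma~\ref{lem:infinite-depth}, we have $j_{V*}N\in\F^\varphi$ if and only if $\depth N_\fp\ge\varphi(\fp)$ for all $\fp\in V$. We claim that this is equivalent to
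$$ \Ext_R^p(R/\fp,N)=0\qquad\text{for all }\fp\in V\text{ and }p<\varphi(\fp), $$
a condition which is stable under products. One implication follows by localizing. For the other, assume the depth inequalities and let $p<\varphi(\fp)$. By (a) and~\cite[Theorem 18.7]{Mat}, the $p$-th term of the minimal injective resolution of $N$ has no summand $E(R/\fq)$ with $\fq\supseteq\fp$. So it receives no non-zero map from $R/\fp$, and the claim follows.

Conversely, let $\F$ be as in (2). It is closed under products by Proposition~\ref{prop:SS}. Let $\varphi(x)$ be the $\F$-dimension of $\kappa(x)$. This function is bounded. It satisfies (a) by Lemma~\ref{lem:generize}, applied to the classes $\F_n$, and it satisfies (c) by Theorem~\ref{thm:local-global}.

We show that $\F\subseteq\F^\varphi$. Suppose that $M\in\F$ and $t=\depth M_x<n=\varphi(x)$. Take the cohomological Koszul complex of $M_x$ on a finite set of generators of $\fm_x$, starting in degree zero, and let $C$ be its image under the exact functor $a_{x*}$. The terms of $C$ lie in $\F$, because $\F$ is local. Its cohomology sheaves are coproducts of copies of $\kappa(x)$, so they lie in $\F_n$. Koszul cohomology computes depth for arbitrary modules~\cite[Theorem 2.1]{FI}, so the first non-zero cohomology is $H^t(C)$.

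Lemma~\ref{lem:dim}(4) gives $Z^t(C)\in\F_{n-1}$. If $t=0$, then $H^t(C)=Z^t(C)$. If $t\ge1$, then $C^0,\dots,C^{t-1}$ form a resolution of the coboundary sheaf $B^t(C)$, which therefore lies in $\F_{t-1}\subseteq\F_{n-2}$, and we apply Lemma~\ref{lem:dim}(2). In both cases $H^t(C)\in\F_{n-1}$. Hence $\kappa(x)\in\F_{n-1}$, contrary to the definition of $n$.

Condition (b) follows. Indeed, for a generator $U\in\F$ the module $\OO_x$ is a summand of a coproduct of copies of $U_x$, so $\depth\OO_x\ge\depth U_x\ge\varphi(x)$.

We now know that $\F^\varphi$ is resolving and that $\F_n\subseteq(\F^\varphi)_n$ for all $n$. We prove equality by descending induction on $n$. It holds for large $n$, since $\F$ is of finite dimension. Assume it for $n+1$, and let $M\in(\F^\varphi)_n$. Let $T$ be the set of associated points of $M$, that is, the points $y$ with $\depth M_y=0$. By~\eqref{eq:Fphi}, we have $\varphi(y)\le n$ for $y\in T$. The natural map
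$$ \textstyle M\la\prod_{y\in T}a_{y*}M_y $$
is a monomorphism, because its kernel has no associated point. Each $M_y$ embeds in a product of copies of the injective hull of $k(y)$ over $\OO_y$. By Lemmas~\ref{lem:dim}(3) and~\ref{lem:generize}, $M$ therefore embeds in a sheaf $E\in\F_n$. Applying Lemma~\ref{lem:dim}(2) twice, we get first $E/M\in(\F^\varphi)_{n+1}=\F_{n+1}$ and then $M\in\F_n$. For $n=0$ this gives $\F=\F^\varphi$.

For the last assertion, let $\F$ satisfy all conditions in (2) except possibly finite dimension. Suppose that the local rings outside $X_\infty$ are regular of dimension at most $d$, where $d\ge2$. For $x\in X_\infty$ we have $\kappa(x)\in\F_2$ by Theorem~\ref{thm:local-global}. For any other $x$, the sheaf $a_{x*}\OO_x$ lies in $\F$, being a summand of a coproduct of copies of $a_{x*}U_x$. A minimal free resolution of $k(x)$ then shows that $\kappa(x)\in\F_d$. So $\F_d=\Qco X$ by Lemma~\ref{lem:devissage}.
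\end{proof}

\begin{rem}
For affine $X$, condition (c) is empty. The classes $\F^\varphi$ are then the cotilting classes, classified by Angeleri H\"ugel, Posp\'\i\v{s}il, \v{S}\v{t}ov\'\i\v{c}ek and Trlifaj~\cite{APST}; see~\cite{HHL} for the formulation by functions. Our parametrization follows these papers. Functions with $\varphi\le1$ give the cotilting torsion-free classes of sheaves studied in~\cite{CS}, which include the class considered in~\cite{Od}. For finitely generated modules, the relation between closure under kernels and depth functions bounded by two is studied in~\cite{KS}. The new feature here is condition (c): closure under products alone imposes this bound on the non-affine part of the scheme.
\end{rem}

\subsection{Recollements for the mock homotopy category of projectives}
\label{subsec:recoll}

Put $\F=\Flat X$, and let $\tilde\F\subseteq\Htp\F$ be the thick subcategory of acyclic complexes with flat cocycles. The Verdier quotient $\Htp\F/\tilde\F$ is Murfet's mock homotopy category of projectives. The quotient functor always has a right adjoint~\cite[Example 4.17]{SS}. So it is part of a recollement exactly when it has a left adjoint as well.

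\begin{theor} \label{thm:recollement}
Let $X$ be a quasi-compact semi-separated scheme. The quotient functor $\Htp\F\to\Htp\F/\tilde\F$ has a left adjoint if and only if $X$ is affine.
\end{theor}

\begin{proof}
For affine $X$ this is Neeman's theorem; see~\cite{Nee1} or~\cite[Example 4.15]{SS}.

Suppose that the left adjoint exists, and let $U$ be a flat generator, placed in degree zero. The counit of the adjunction gives a triangle $P\to U\to N\to P[1]$ in $\Htp\F$, where $N\in\tilde\F$ and $P$ is left orthogonal to $\tilde\F$. In particular, $P\to U$ is a quasi-isomorphism.

Let $W$ be the cokernel of a product of epimorphisms. View the short exact sequences of Lemma~\ref{lem:four} as complexes $Y_i\in\tilde\F$ in degrees $-2$, $-1$ and $0$. Their termwise product $Y$ is their product in $\Htp{\Qco X}$, so every chain map $P\to Y$ is null-homotopic. Any morphism $U\to Y^0$ defines a chain map $U\to Y$. Composing it with $P\to U$ and taking $H^0$, we see that $U\to Y^0\to H^0(Y)=W$ is zero. As $U$ is a generator, $W=0$. Hence products are exact in $\Qco X$, and $X$ is affine by Corollary~\ref{cor:AB4}.
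\end{proof}

The argument for $\mathbb{P}^1$ in~\cite[Example 4.17]{SS} also reduces the problem to the exactness of products. It uses that flat sheaves are closed under products, which by Theorem~\ref{thm:chase} is not available in general.

\appendix
\section{More on resolving classes}
\label{sec:app}

The usual treatment of resolution dimensions uses projective objects. Our categories lack these, so we give the arguments here.

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
We prove (1)--(3) by induction. Assume that $\F_n$ is resolving and contains $\F$, and let $0\to K\to L\to M\to0$ be exact.

Suppose that $L\in\F_n$ and $M\in\F_{n+1}$. Choose an exact sequence $0\to N\to F\to M\to0$ with $F\in\F$ and $N\in\F_n$. The pullback $P=L\times_MF$ is an extension of $L$ by $N$, so it lies in $\F_n$. As $K$ is the kernel of the epimorphism $P\to F$, we get $K\in\F_n$. This is the first half of (2).

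Write $\Omega M$ for the kernel of any epimorphism onto $M$ from an object of $\F$. By what we have just proved, $M\in\F_{n+1}$ if and only if $\Omega M\in\F_n$, whichever epimorphism is chosen. It follows that $\F_{n+1}$ contains $\F_n$ and is closed under coproducts and summands.

For an arbitrary exact sequence $0\to K\to L\to M\to0$, choose epimorphisms $F'\to K$ and $F''\to L$ from objects of $\F$. Using $F'\to K$, $F'\oplus F''\to L$ and $F''\to M$, we get an exact sequence
$$ 0\la\Omega K\la\Omega L\la\Omega M\la0. $$
So $\F_{n+1}$ is closed under extensions and kernels of epimorphisms, which proves (1). Using $F''\to L$ and $F''\to M$ instead, we get an exact sequence $0\to\Omega L\to\Omega M\to K\to0$. This proves the second half of (2).

For (3), assume that $\F$ and $\F_n$ have the closure property in question. Let $M_i\in\F_{n+1}$, and take the canonical epimorphisms $Q(M_i)\to M_i$ from the proof of Lemma~\ref{lem:four}, formed with a generator in $\F$. Their product is an epimorphism from an object of $\F$, with kernel $\prod\Omega M_i\in\F_n$. So $\prod M_i\in\F_{n+1}$.

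Next let $(M_\alpha)_{\alpha\le\lambda}$ be a continuous chain with $M_0=0$ and factors in $\F_{n+1}$. Choose epimorphisms $F_\alpha\to M_{\alpha+1}$ with $F_\alpha\in\F$. The kernels of the epimorphisms $\coprod_{\beta<\alpha}F_\beta\to M_\alpha$ form a continuous chain. By the snake lemma, its factors are the objects $\Omega(M_{\alpha+1}/M_\alpha)\in\F_n$. Hence $\Omega M_\lambda\in\F_n$.

Finally, we prove (4) by descending induction, starting from a degree in which $Z^p(C)=0$. Let $p>t$ and $Z^p(C)\in\F_n$. Since $H^p(C)\in\F_{n+2}$, part (2) gives $B^p(C)\in\F_{n+1}$. Applying (2) again, to $0\to Z^{p-1}(C)\to C^{p-1}\to B^p(C)\to0$, gives $Z^{p-1}(C)\in\F_n$.
\end{proof}

\end{document}
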